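\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tay}{\mathcal{T}}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\linf}{\Lambda_\infty^{001}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Zero}{\mathsf{Zero}}
\newcommand{\One}{\mathsf{One}}
\newcommand{\Neg}{\mathsf{Neg}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\Both}{\mathsf{Both}}
\newcommand{\Wait}{\mathsf{Wait}}
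\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Summing the Taylor expansion]{Summing the Taylor expansion:\\
exact simulation of probabilistic Turing machines by second-order recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{lambda-calculus, Taylor expansion, B\"ohm trees, higher-order
recursion schemes, probabilistic termination}

\begin{abstract}
The normal form of the Taylor expansion of a $\lambda$-term lists the finite
approximants of its B\"ohm tree. When the free variables of the term are read
as coins and exits, these approximants add up to probabilities of termination.
We determine which sums arise from simply typed recursive programs without
integers, that is, from higher-order recursion schemes. Order one is known to
give only algebraic numbers.

We prove that order two is as expressive as Turing machines. For every
probabilistic Turing machine with finitely many outputs and access to finitely
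many coins of unknown bias, there is a safe scheme of order two with exactly
the same output probabilities, for all values of the biases. Hence the
termination probabilities of these schemes are exactly the left-computably
enumerable reals of $[0,1]$, and no algorithm approximates them within any
error below $1/2$. This answers a question of Kobayashi, Dal Lago and Grellois.
We also show that schemes of every order can be compiled to order two, that
almost sure termination is $\Pi^0_2$-complete, and that finiteness of the
expected running time is $\Sigma^0_2$-complete.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quantitative semantics, which goes back to Girard \cite{Gir88}, reads a program
as a power series whose monomials are its finite executions. Ehrhard and
Regnier made this reading syntactic. Their \emph{Taylor expansion} sends a
$\lambda$-term to a sum of resource terms, and their Commutation theorem
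identifies the normal form of this sum with the expansion of the B\"ohm tree of
the term \cite{ER06,ER08}. Cerda and Vaux Auclair showed that the same finite
approximants simulate the infinitary reduction of the calculus $\linf$, and
extended the Commutation theorem to its terms \cite{CV23}. Their account is
qualitative: it tells which approximants occur. It leaves aside the
quantitative setting, where infinitely many coefficients have to be added up.

These infinite sums are what gives the Taylor expansion its meaning for
probabilistic programs, where they are the probabilities of the possible
results \cite{DE11,LMMP13,DLL19}. Finite sets of approximants bound such a
probability from below. One would like to know which sums occur, and whether
one can ever tell that enough approximants have been collected.

For a Turing complete language the second question has an obvious negative
answer. The interesting case is that of \emph{higher-order recursion schemes},
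the simply typed recursive programs without integers. On the qualitative side
they are very tame: by Ong's theorem \cite{Ong06}, every monadic second-order
property of their B\"ohm trees is decidable. In particular one can decide
whether a scheme terminates with positive probability. (Equality of two such
trees, which is not a property of this kind, was recently shown to be
undecidable \cite{XS26}.)

On the quantitative side, the picture has been incomplete. Schemes of order~$1$
correspond to recursive Markov chains, whose termination probabilities are
algebraic and computable \cite{EY09}. Kobayashi, Dal Lago and Grellois
\cite{KDG20} studied the higher orders under the name PHORS. Using Hilbert's
tenth problem, they proved that almost sure termination is undecidable at
order~$2$. Their reduction produces probabilities arbitrarily close to $1$, so
it does not prevent numerical computation. They gave a sound procedure for
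bounding termination probabilities, and left open whether these can be computed
to arbitrary precision. Later work obtained decidability for affine schemes
\cite{LMO22}, and approached the problem through the weighted relational model
\cite{DFP26}. To our knowledge, the question has remained open.

\medskip

In this paper we characterise the sums completely. Call \emph{sampler} a Turing
machine that has finitely many possible outputs, and may toss a fair coin as
well as $k$ input coins of unknown biases $p_1,\dots,p_k$. Our main result
(Theorem~\ref{thm:main}) is the following.
\begin{quote}
\emph{For every sampler, there is a safe scheme of order $2$ with exactly the
same output probabilities, for all $p\in[0,1]^k$.}
\end{quote}
Every scheme is a sampler, so the class of functions cannot be larger, and by
the results above the order cannot be lower.

The proof has three ingredients.
\begin{enumerate}
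\item A first-order parameter is a coin that can be tossed any number of times.
We let the coin with odds $2^z$ stand for the integer $z$. Tossing two coins
until they agree multiplies their odds, so that order-$2$ recursion performs
exact integer arithmetic.
\item The sign of an integer can only be read by tossing its coin, which may
give the wrong answer. Doubling all the integers at each step makes these
errors summable.
\item Errors can never be ruled out, or else Ong's theorem would decide the
halting problem. Instead we let the simulated machine compute the probability
of its own past errors, and make up for them. This is what makes the simulation
exact.
\end{enumerate}

Several classical ideas are used along the way. Rejection sampling on coins
originates with von Neumann \cite{vN51}, and is a standard tool for Bernoulli
factories \cite{KO94,MP05}. Comparing counters by probabilistic means goes back
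to Freivalds \cite{Fre81}, and was turned into undecidability results by Condon
and Lipton \cite{CL89}. Simulations of counter machines with a summable
sequence of errors appear in the theory of stochastic chemical reaction
networks \cite{SCWB08}. What we add is the representation of counters by
first-order parameters, and the exact compensation of errors.

\subsection*{Contributions and structure of the paper}

In Section~\ref{sec:schemes} we present schemes as infinitary $\lambda$-terms,
define the sums of their Taylor expansions, and introduce samplers.
Section~\ref{sec:coins} develops arithmetic on coins, and
Section~\ref{sec:simul} proves the simulation theorem.

In Section~\ref{sec:appl} we draw its consequences. Schemes of any order can be
effectively compiled to order~$2$ (Corollary~\ref{cor:collapse}). Their
termination probabilities are the left-computably enumerable reals
(Corollary~\ref{cor:values}), and they admit no nontrivial approximation
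(Corollary~\ref{cor:approx}). Finally, almost sure termination and finiteness
of the expected running time are as hard at order~$2$ as they are for Turing
complete programs \cite{KK15} (Corollary~\ref{cor:ast} and
Theorem~\ref{thm:past}).

\section{Recursion schemes and their Taylor series}\label{sec:schemes}

\subsection{Schemes as infinitary terms}

Simple types are built from a single base type $o$. Their \emph{order} is given
by $\mathrm{ord}(o)=0$ and
$\mathrm{ord}(A\to B)=\max(\mathrm{ord}(A)+1,\mathrm{ord}(B))$. We write
$\kappa$ for $o\to o\to o$.

Fix $k\geq0$ and $m\geq1$. The \emph{terminals} are the \emph{fair coin}
$c_0:\kappa$, the \emph{input coins} $c_1,\dots,c_k:\kappa$, and the
\emph{exits} $e_1,\dots,e_m:o$.

\begin{defi}[scheme]
A \emph{scheme} $\Gg$ consists of finitely many typed \emph{nonterminals},
including a start symbol $S:o$, and of one rule
\[ F\,x_1\cdots x_n=t \]
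for each nonterminal $F:A_1\to\dots\to A_n\to o$. Here $t$ is a term of type
$o$, built by application from terminals, nonterminals and the parameters
$x_i:A_i$. The \emph{order} of $\Gg$ is the largest order of the type of a
nonterminal.

A scheme of order at most $2$ is \emph{safe} \cite{KNU02} if, in each rule, the
parameters of type $o$ come last and occur in no argument of functional type.
\end{defi}

A \emph{ground term} is an applicative term of type $o$ without parameters. It
has one of the forms $e_j$, $c_i\,X\,Y$ or $F\,t_1\cdots t_n$. In the last
case, a \emph{rewriting step} replaces it with the corresponding instance of
the right-hand side of the rule for $F$.

Read each nonterminal $F$ as $\lambda x_1\dots\lambda x_n.(\lambda y.y)\,t$,
and unfold these definitions indefinitely from $S$. This gives a regular
infinitary $\lambda$-term $M_\Gg$ whose free variables are terminals. The
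identity places every recursive call in argument position, so that $M_\Gg$
belongs to the calculus $\linf$ of \cite{CV23}. A rewriting step amounts to
$n+1$ steps of head reduction. Hence $\BT(M_\Gg)$ is the usual value tree of
the scheme: a binary tree with coins at its inner nodes, and exits or $\bot$ at
its leaves.

\subsection{Summing the Taylor expansion}

The Taylor expansion $\Tay(M)$ is the set of resource terms obtained from $M$
by hereditarily replacing each application $PQ$ with
$\langle s\rangle[t_1,\dots,t_n]$, where $s\in\Tay(P)$ and
$t_1,\dots,t_n\in\Tay(Q)$. The constant $\bot$ has no approximant. The
Commutation theorem \cite[Section~5.2]{CV23} states that
$\nf(\Tay(M))=\Tay(\BT(M))$ for all $M\in\linf$.

A coin uses exactly one of its two arguments, once. We therefore keep the
following approximants.

\begin{defi}[Taylor series of a scheme]
The \emph{threads} ending in $e_j$, and their \emph{weights}, are defined
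inductively. The term $e_j$ is a thread of weight $1$. If $t$ is a thread of
weight $\alpha$, then $\langle\langle c_i\rangle[t]\rangle[\,]$ and
$\langle\langle c_i\rangle[\,]\rangle[t]$ are threads of weights $p_i\alpha$
and $q_i\alpha$ respectively. Here $p_0=q_0=1/2$, and the other $p_i,q_i$ are
indeterminates.

The $j$-th \emph{Taylor series} of $\Gg$ is the sum of the weights of the
threads of $\nf(\Tay(M_\Gg))$ that end in $e_j$. For $p\in[0,1]^k$, we denote
by $\sem{\Gg}_j(p)$ its value at $q_i=1-p_i$.
\end{defi}

The \emph{evaluation} of a ground term is the following random process. On
$F\,t_1\cdots t_n$ it performs a rewriting step. On $c_i\,X\,Y$ it performs a
\emph{toss}: it moves to $X$ with probability $p_i$ (\emph{heads}), and to $Y$
otherwise (\emph{tails}). It stops on exits. A \emph{step} is either a
rewriting step or a toss.

\begin{lem}\label{lem:operational}
$\sem{\Gg}_j(p)$ is the probability that the evaluation of $S$ stops on $e_j$.
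\end{lem}

\begin{proof}
By the Commutation theorem, the threads of $\nf(\Tay(M_\Gg))$ ending in $e_j$
are in bijection with the branches of $\BT(M_\Gg)$ ending in $e_j$. These are
in bijection with the evaluations that stop on $e_j$, and the weight of a
thread is the probability of the corresponding evaluation.
\end{proof}

When $k=0$ and $m=1$, we simply write $\sem\Gg$. This is the \emph{termination
probability} of \cite{KDG20}.

\subsection{Samplers}

\begin{defi}[sampler]
A \emph{sampler} $\Ss$ is a Turing machine, started on an empty tape, that may
toss the coins $c_0,\dots,c_k$ and may stop with an output
$j\in\{1,\dots,m\}$. We write $\sem\Ss_j(p)$ for the probability of the output
$j$. Two samplers or schemes are \emph{equivalent} if they define the same
functions $\sem{-}_1,\dots,\sem{-}_m$ on $[0,1]^k$.
\end{defi}

A sampler is not required to stop almost surely. We call \emph{run} a
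computation that does stop. Its \emph{profile} is the vector of $\NN^{2k}$ that
counts the heads and the tails of each input coin. Profiles are ordered
componentwise.

\begin{defi}[basis]
A \emph{basis} of $\Ss$ is a finite set $B$ of runs such that the profile of
every run is greater than or equal to the profile of some run of $B$ with the
same output.
\end{defi}

For $k=0$, a basis only needs to contain one run for each possible output.

\begin{lem}\label{lem:basis}
Every sampler has a basis. From a scheme of any order, one can compute an
equivalent sampler together with a basis.
\end{lem}

\begin{proof}
By Dickson's lemma, every subset of $\NN^{2k}$ has finitely many minimal
elements, which gives the first claim.

By Lemma~\ref{lem:operational}, a scheme $\Gg$ is equivalent to the sampler
that performs its evaluation. Enumerate the runs of this sampler, and let $B$
be the set of those found so far. Then $B$ fails to be a basis iff some branch
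of the value tree ends in an exit $e_j$, and has a profile above that of no run
of $B$ with output $j$. This only involves counting up to fixed thresholds, so
it is a monadic second-order property, and it is decidable by \cite{Ong06}.
(The leaves $\bot$ do no harm: prefixing each right-hand side with a fresh
unary terminal removes them, and preserves profiles.) We stop as soon as $B$ is
a basis, which happens by the first claim.
\end{proof}

\section{Computing with coins}\label{sec:coins}

\subsection{Numerals}

For $z\in\ZZ$, put
\[ \sigma(z)=\frac{2^z}{1+2^z}. \]
This is a rational number, with $\sigma(z)+\sigma(-z)=1$ and
$\sigma(z)/\sigma(-z)=2^z$. Consider the following safe rules, where
$u,v:\kappa$ and $x,y:o$.
\begin{align*}
\Zero\;x\,y &= c_0\,x\,y\\
\One\;x\,y &= \Zero\;x\,(\Zero\;y\,(\One\;x\,y))\\
\Neg\;u\,x\,y &= u\,y\,x\\
\Add\;u\,v\,x\,y &= u\,\bigl(v\,x\,(\Add\;u\,v\,x\,y)\bigr)\,
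                      \bigl(v\,(\Add\;u\,v\,x\,y)\,y\bigr)
\end{align*}

\begin{defi}[numerals]
\emph{Numerals} are the terms of type $\kappa$ defined inductively as follows,
together with their \emph{values}. The terms $\Zero$ and $\One$ have values $0$
and $1$. If $C$ and $D$ have values $a$ and $b$, then $\Neg\;C$ has value $-a$
and $\Add\;C\,D$ has value $a+b$.
\end{defi}

\begin{lem}[tossing a numeral]\label{lem:numerals}
Let $C$ be a numeral of value $z$, and treat $x$ and $y$ as fresh exits. The
evaluation of $C\,x\,y$ tosses no input coin. It stops on $x$ with probability
$\sigma(z)$, and on $y$ with probability $\sigma(-z)$.
\end{lem}

\begin{proof}
Steps are stable under the substitution of ground terms for $x$ and $y$. Thus,
once the lemma is known for $C$, it also describes the evaluation of $C\,X\,Y$
up to the point where $X$ or $Y$ is reached. We proceed by induction on $C$.
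\begin{itemize}
\item The cases of $\Zero$ and $\Neg$ are immediate.
\item $\One\;x\,y$ reaches $x$ with probability $1/2$, reaches $y$ with
probability $1/4$, and otherwise returns to itself. So it stops on $x$ with
probability $2/3=\sigma(1)$, and on $y$ with probability $1/3$.
\item Let $C$ and $D$ have values $a$ and $b$. By induction, $\Add\;C\,D\,x\,y$
reaches $x$ with probability $\alpha=\sigma(a)\sigma(b)$, reaches $y$ with
probability $\beta=\sigma(-a)\sigma(-b)$, and otherwise returns to itself. So
it stops on $x$ with probability $\alpha/(\alpha+\beta)$, and on $y$ with
probability $\beta/(\alpha+\beta)$. We conclude since
$\alpha/\beta=2^{a+b}$.\qedhere
\end{itemize}
\end{proof}

Parameters are passed by name. A numeral stored in a parameter is therefore not
consumed by a toss, and successive tosses are independent.

\subsection{Affine machines}

The following model sums up what can be done with numerals.

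\begin{defi}[affine machine]
An \emph{affine machine} has finitely many states, one of them initial, and
finitely many registers holding integers, initially $0$. Each state carries one
of the following instructions.
\begin{itemize}
\item \emph{Update} the registers simultaneously by affine forms with integer
coefficients, and go to a given state.
\item \emph{Test} an affine form $\ell$ with integer coefficients. If its
current value is $z$, the outcome is heads with probability $\sigma(z)$, and
tails otherwise. The outcome determines the next state.
\item \emph{Toss} an input coin. The outcome determines the next state.
\item \emph{Exit} with an output $j$.
\end{itemize}
Testing the constant form $0$ amounts to tossing the fair coin.
\end{defi}

\begin{lem}[simulation of affine machines]\label{lem:affine}
From an affine machine, one can compute a safe scheme of order at most $2$ with
the same output probabilities for all $p\in[0,1]^k$.
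\end{lem}

\begin{proof}
Let $d$ be the number of registers, and $\vec u=u_1,\dots,u_d$ be parameters of
type $\kappa$. For each affine form $\ell$, build from $\vec u$, $\Zero$,
$\One$, $\Neg$ and $\Add$ a term $\hat\ell$ which becomes a numeral of value
$\ell(\vec z)$ whenever numerals of values $\vec z$ are substituted for
$\vec u$. Each state $q$ gives a nonterminal $F_q$ with one of the rules
\begin{align*}
F_q\,\vec u&=F_{q'}\,\hat\ell_1\cdots\hat\ell_d, &
F_q\,\vec u&=\hat\ell\,(F_{q'}\,\vec u)\,(F_{q''}\,\vec u),\\
F_q\,\vec u&=c_i\,(F_{q'}\,\vec u)\,(F_{q''}\,\vec u), &
F_q\,\vec u&=e_j,
\end{align*}
according to its instruction. The start rule is
$S=F_{q_0}\,\Zero\cdots\Zero$, for the initial state $q_0$. These rules are
safe and of order at most $2$.

Say that $F_q\,\vec C$ represents the configuration with state $q$ whose
registers hold the values of the numerals $\vec C$. By
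Lemma~\ref{lem:numerals}, the evaluation of such a term almost surely reaches a
representative of the next configuration (or the exit), with the transition
probabilities of the machine. We conclude by Lemma~\ref{lem:operational}.
\end{proof}

\section{Simulating samplers}\label{sec:simul}

Throughout this section we fix a sampler $\Ss$ and a basis $B$, and we let $N$
bound the number of steps of the runs of $B$. By Lemma~\ref{lem:affine}, it is
enough to build an affine machine with the output probabilities of $\Ss$.

We first replace $\Ss$ with a target that does not depend on $p$, and in which
each output is either impossible for a reason visible to a finite automaton, or
likely enough to absorb all future errors (Lemma~\ref{lem:shuffle}). We then
simulate counter machines with small errors (Lemma~\ref{lem:round}). Finally,
we choose the counter machine so that the total probability of each output,
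errors included, converges to the target (Lemma~\ref{lem:converge}).

\subsection{Shuffling the input}

A \emph{throw} consists in tossing each input coin once. Its outcome is a
letter of $\Sigma=\{\text{heads},\text{tails}\}^k$, which is a singleton when
$k=0$. A finite or infinite word over $\Sigma$ is thus made of $k$ \emph{rows},
one for each coin, and a finite word has a profile. Let $\mu_p$ be the law of
an infinite sequence $\omega$ of independent throws, and write $\omega|n$ for
its prefix of length $n$.

Let $L_j$ be the set of finite words whose profile is greater than or equal to
that of some run of $B$ with output $j$. It is closed under extension of words.
Membership in all the $L_j$ is decided by a finite automaton that counts heads
and tails up to $N$. Put
\[ s_0=N+k+3,\qquad \eps_n=4\cdot2^{-s_02^n}. \]
Observe that $\eps_{n+1}\leq\eps_n/2$.

\begin{lem}[the target]\label{lem:shuffle}
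There are rationals $Q_j(w)\geq0$, computable from $j$ and $w\in\Sigma^*$, such
that:
\begin{enumerate}
\item $Q_j(w)$ does not decrease when $w$ is extended, and
$\sum_jQ_j(w)\leq1$;
\item $Q_j(w)=0$ if $w\notin L_j$;
\item $Q_j(w)\geq\eps_n$ if $w\in L_j$ has length $n\geq1$;
\item setting $Q_j(\omega)=\sup_nQ_j(\omega|n)$, we have
$\int Q_j(\omega)\,d\mu_p(\omega)=\sem\Ss_j(p)$ for all $p\in[0,1]^k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Ss$ obtain the successive outcomes of $c_i$ by reading the $i$-th row of
a word. For $w$ of length $n$, let $P_j(w)$ be the probability, over the fair
coin, that $\Ss$ outputs $j$ within $n+N$ steps without reading past the end of
a row of $w$. These numbers are computable rationals, and they satisfy (1).
With $P_j(\omega)=\sup_nP_j(\omega|n)$, they also satisfy (4).

Let $\Pi_t$ be the set of $k$-tuples of permutations of $\{1,\dots,t\}$. An
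element $\pi\in\Pi_t$ acts on words of length at least $t$, by permuting the
first $t$ entries of each row separately. For $w$ of length $n$, define
\[ Q_j(w)=\sum_{t=1}^{n}\frac{2^{-t}}{(t!)^k}\sum_{\pi\in\Pi_t}P_j(\pi w). \]
Property (1) is inherited from the $P_j$. By monotone convergence,
$Q_j(\omega)$ is given by the same formula with $t$ ranging over all positive
integers. Each $\pi$ preserves $\mu_p$, which gives (4).

If $P_j(\pi w)>0$, then some run with output $j$ has a profile below that of
$\pi w$, which is the profile of $w$. Since $B$ is a basis, $w\in L_j$. This
proves (2).

Finally, let $w\in L_j$ have length $n\geq1$, and take a run of $B$ witnessing
this. For some $\pi\in\Pi_n$, each row of $\pi w$ starts with the outcomes of
the corresponding coin along this run. The run tosses the fair coin at most $N$
times, so $P_j(\pi w)\geq2^{-N}$. Since $n\leq2^n$ and
$n!\leq2^{n(n-1)/2}\leq2^{2^n}$, we obtain
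\[ Q_j(w)\geq\frac{2^{-N-n}}{(n!)^k}\geq2^{-N-(k+1)2^n}\geq\eps_n, \]
which is (3).
\end{proof}

\subsection{Counter machines with unreliable tests}\label{sub:rounds}

We use deterministic counter machines $\Mm$ with counters $z_1,\dots,z_d$ and
$h$. The input is placed in $z_1$, and the other counters start at $0$. An
instruction increments a counter, decrements some $z_i$, branches on whether
some $z_i$ is zero, or halts with a \emph{verdict} $j\in\{0,\dots,m\}$. The
\emph{result} is the pair $(j,h)$. Decrements are guarded by zero tests, so
that counters never become negative. From an index of a partial computable
function $\NN\rightharpoonup\{0,\dots,m\}\times\NN$, one effectively obtains
such a machine computing it \cite{Min67}.

Identify the letters of $\Sigma$ with the digits $1,\dots,b$, where $b=2^k$.
Words are coded bijectively by integers: the empty word has code $0$, and
$\#(wa)=b\cdot\#w+a$.

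\begin{defi}[the machine $\Aa(\Mm)$]\label{def:rounds}
The affine machine $\Aa(\Mm)$ has registers $s,y,z_1,\dots,z_d,h$. Its finite
control holds a state of $\Mm$, and a state of the automaton for the $L_j$. It
first sets $s:=s_0$, then performs \emph{rounds} $n=1,2,\dots$ as follows.
\begin{enumerate}
\item Perform a throw, with outcome $a$. Set $y:=by+as$ and feed $a$ to the
automaton. Let $w$ denote the word of all the throws made so far.
\item Start a new \emph{attempt}: set $z_1:=y$, set $z_2,\dots,z_d,h$ to $0$,
and put $\Mm$ in its initial state.
\item Multiply $s,y,z_1,\dots,z_d$ by $2$, and toss the fair coin. On tails, go
back to~(2). On heads, consider the current instruction of $\Mm$.
\begin{itemize}
\item To increment or decrement $z_i$, set $z_i:=z_i\pm s$.
\item To increment $h$, set $h:=h+1$.
\item For a zero test on $z_i$, test $2z_i-s$. Take the branch ``nonzero'' on
heads, and the branch ``zero'' on tails.
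\end{itemize}
In these cases, update the state of $\Mm$ and repeat~(3). If the instruction is
to halt with verdict $j$, go to~(4).
\item If $j\geq1$ and $w\in L_j$, test $-h$, and on heads exit with output $j$.
If no exit is taken, start the next round.
\end{enumerate}
\end{defi}

Whatever the outcomes of the tests, we have $y=\#w\cdot s$, and each $z_i$ is a
multiple of $s$. So the value tested in~(3) is an odd multiple of $s$. Call
such a test a \emph{fault} if it gives heads on a negative value, or tails on a
positive one. Given the past, a test is a fault with probability at most
$\sigma(-s)\leq2^{-s}\leq1/2$. As long as an attempt contains no fault, it
follows the computation of $\Mm$ on $\#w$, the $i$-th counter being $z_i/s$.

\begin{lem}[one round]\label{lem:round}
Let $w$ have length $n\geq1$, and suppose that $\Mm$ halts on $\#w$ with result
$(j,h)$. Condition on any history of $\Aa(\Mm)$ up to the $n$-th throw, in
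which the throws spell $w$. Then:
\begin{enumerate}
\item round $n$ ends almost surely;
\item it contains a fault with probability at most $\eps_n/2$;
\item if $w\notin L_i$, it cannot exit with output $i$;
\item if $w\in L_i$, the probability that it exits with output $i$ is within
$\eps_n/2$ of $\sigma(-h)$ when $i=j$, and is at most $\eps_n/2$ when
$i\neq j$.
\end{enumerate}
\end{lem}

\begin{proof}
Every attempt ends almost surely, because of the fair coin in step~(3). Let $T$
be the number of instructions that $\Mm$ executes on $\#w$. Given the past,
each attempt executes all of them without a fault, and so reaches step~(4),
with probability at least $4^{-T}$. This proves~(1).

Each earlier round has doubled $s$ at least once. So the $l$-th zero test of
round $n$, counted across attempts, is made with $s\geq s_02^{n+l-1}$. Writing
$\theta=2^{-s_02^n}\leq1/2$, a fault occurs in the round with probability at
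most
\[ \sum_{l\geq1}\theta^{2^{l-1}}\leq\sum_{l\geq1}\theta^l\leq2\theta=\eps_n/2, \]
which is (2). Claim (3) holds because the automaton makes no error.

The probability of exiting with output $i$ is the expectation of a
$[0,1]$-valued function of the result with which step~(4) is reached. If there
is no fault, this result is $(j,h)$. Thus (4) follows from (2).
\end{proof}

\subsection{The compensation argument}

Fix the outcomes of the throws in advance, and leave the tests random. For $w$
of length $n$, let $A_j(w)$ be the probability that $\Aa(\Mm)$ exits with
output $j$ during its first $n$ rounds, when the throws are given by $w$. Let
$A_j(\omega)=\sup_nA_j(\omega|n)$. The input coins are used only in the throws,
so the probability of the output $j$ is $\int A_j(\omega)\,d\mu_p(\omega)$. We
want to choose $\Mm$ so that $A_j(\omega)=Q_j(\omega)$ for every $\omega$.

The machine $\Mm$ will compute how much of the target is still missing, keep
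$\eps_n$ in reserve for later faults, and ask for the rest. Since $A_j$ depends
on $\Mm$, this is a self-referential specification.

Let $(\varphi_e)_e$ be a standard numbering of the partial computable functions
$\NN\rightharpoonup\{0,\dots,m\}\times\NN$, and let $\Mm_e$ be the counter
machine computing $\varphi_e$. For a word $w$ of length $n\geq1$, let $w^-$ be
$w$ without its last letter. We define a partial computable function
$\Phi(e,\#w)$ by the following procedure.
\begin{enumerate}
\item Enumerate the finite computations of $\Aa(\Mm_e)$, with throws given by
$w^-$, that either exit within the first $n-1$ rounds or complete round $n-1$.
They are mutually exclusive, and their probabilities are computable rationals.
(For $n=1$, there is just the initialisation.) Stop when the total probability
of those found is at least $1-2^{-n}$.
\item For each $j$, let $\hat A_j$ be $2^{-n}$ plus the total probability of
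the computations found that exit with output $j$. Put
\[ \delta_j(w)=Q_j(w)-\hat A_j-\eps_n. \]
\item Let $j$ be the least index maximising $\delta_j(w)$. If
$\delta_j(w)\leq0$, return $(0,0)$. Otherwise return $(j,h)$, where $h\geq0$ is
least such that $\sigma(-h)\leq\delta_j(w)$.
\end{enumerate}

By Kleene's recursion theorem \cite{Rog67}, we can compute an index $e$ such
that $\varphi_e=\Phi(e,-)$. \emph{From now on, $\Mm=\Mm_e$.}

\begin{lem}\label{lem:total}
For every word $w$ of length $n\geq1$, the machine $\Mm$ halts on $\#w$, and
\begin{equation}\label{eq:estimate}
Q_j(w)-A_j(w^-)-\eps_n-2^{-n}\;\leq\;\delta_j(w)\;\leq\;Q_j(w)-A_j(w^-)-\eps_n
\end{equation}
for all $j$. If the result is $(j,h)$ with $j\geq1$, then $w\in L_j$ and
\begin{equation}\label{eq:request}
\delta_j(w)/2\leq\sigma(-h)\leq\delta_j(w).
\end{equation}
\end{lem}

\begin{proof}
By induction on $n$. The machine $\Mm$ halts on the codes of all the nonempty
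prefixes of $w^-$. By Lemma~\ref{lem:round}(1), the computations enumerated in
step~(1) have total probability $1$, so the enumeration stops and $\Mm$ halts
on $\#w$. The computations not found have total probability at most $2^{-n}$.
Hence $A_j(w^-)\leq\hat A_j\leq A_j(w^-)+2^{-n}$, which is~\eqref{eq:estimate}.

If the verdict is $j\geq1$, then $Q_j(w)>0$, so $w\in L_j$ by
Lemma~\ref{lem:shuffle}(2). If $h=0$, then
$\sigma(-h)=1/2\geq\delta_j(w)/2$. Otherwise
$\sigma(-h)\geq\sigma(-h+1)/2>\delta_j(w)/2$, by minimality of $h$.
\end{proof}

\begin{lem}[the target is never exceeded]\label{lem:below}
Let $w$ have length $n\geq1$. If $w\notin L_j$, then $A_j(w)=0$. If
$w\in L_j$, then
\[ A_j(w)+\eps_{n+1}\leq Q_j(w). \]
\end{lem}

\begin{proof}
If $w\notin L_j$, then no prefix of $w$ is in $L_j$, and
Lemma~\ref{lem:round}(3) applies. We prove the second claim by induction on
$n$. First,
\begin{equation}\label{eq:reserve}
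A_j(w^-)+\eps_n\leq Q_j(w).
\end{equation}
Indeed, if $w^-$ is nonempty and belongs to $L_j$, this follows from the
induction hypothesis and from $Q_j(w^-)\leq Q_j(w)$. Otherwise $A_j(w^-)=0$,
and this is Lemma~\ref{lem:shuffle}(3). We now apply Lemma~\ref{lem:round}(4).
\begin{itemize}
\item If the verdict of $\Mm$ on $\#w$ is not $j$, then by~\eqref{eq:reserve},
\[ A_j(w)\leq A_j(w^-)+\eps_n/2\leq Q_j(w)-\eps_n/2. \]
\item If the verdict is $j$, then by~\eqref{eq:request} and~\eqref{eq:estimate},
\[ A_j(w)\leq A_j(w^-)+\delta_j(w)+\eps_n/2\leq Q_j(w)-\eps_n/2. \]
\end{itemize}
In both cases we conclude since $\eps_{n+1}\leq\eps_n/2$.
\end{proof}

\begin{lem}[the target is reached]\label{lem:converge}
For all $\omega$ and $j$, $A_j(\omega)=Q_j(\omega)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:below}, $A_i(\omega)\leq Q_i(\omega)$ for all $i$. Suppose
that $\gamma=Q_j(\omega)-A_j(\omega)$ is positive for some $j$. Then
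\begin{equation}\label{eq:gap}
\sum_iA_i(\omega)\leq\sum_iQ_i(\omega)-\gamma\leq1-\gamma.
\end{equation}

By~\eqref{eq:estimate}, $\delta_j(\omega|n)$ tends to $\gamma$. So for all
large $n$ we have $\max_i\delta_i(\omega|n)\geq\gamma/2$. By
Lemma~\ref{lem:total}, the result of $\Mm$ on $\#(\omega|n)$ is then a pair
$(i,h)$ with $i\geq1$, $\omega|n\in L_i$ and $\sigma(-h)\geq\gamma/4$. By
Lemma~\ref{lem:round}(4), every sufficiently late round exits with conditional
probability at least $\gamma/8$. As each round ends almost surely, the machine
exits almost surely. This means $\sum_iA_i(\omega)=1$,
contradicting~\eqref{eq:gap}.
\end{proof}

\begin{thm}[simulation of samplers]\label{thm:main}
Every sampler $\Ss$ is equivalent to a safe scheme $\Gg$ of order $2$:
\[ \sem\Gg_j(p)=\sem\Ss_j(p)\qquad\text{for all $j$ and all $p\in[0,1]^k$.} \]
Moreover, $\Gg$ can be computed from $\Ss$ and a basis of $\Ss$.
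\end{thm}

\begin{proof}
A basis exists by Lemma~\ref{lem:basis}. Let $\Gg$ be the scheme that
Lemma~\ref{lem:affine} associates with $\Aa(\Mm)$. By
Lemmas~\ref{lem:converge} and~\ref{lem:shuffle}(4),
\[ \sem\Gg_j(p)=\int A_j(\omega)\,d\mu_p(\omega)
   =\int Q_j(\omega)\,d\mu_p(\omega)=\sem\Ss_j(p). \]
All the constructions are effective in $\Ss$ and $B$, including the application
of the recursion theorem.
\end{proof}

\begin{rem}[the statement is sharp]\label{rem:sharp}
The scheme cannot be computed from $\Ss$ alone: whether $\sem\Gg>0$ is
decidable, and whether $\sem\Ss>0$ is not.

Nor can one ask for equality of the formal series, before setting $q_i=1-p_i$.
If $K\subseteq\NN$ is computably enumerable and undecidable, the runs of some
sampler add up to the series $\sum_{n\in K}2^{-n-1}p_1^n$. But one can decide,
as in Lemma~\ref{lem:basis}, whether a given monomial occurs in the Taylor
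series of a scheme.

Finally, order $2$ is needed, since termination probabilities are algebraic at
order $1$ \cite{EY09,KDG20}.
\end{rem}

\section{Definability and termination properties}\label{sec:appl}

We now collect the consequences of Theorem~\ref{thm:main}. Safe schemes of
order $2$ generate the same trees as pushdown automata of order $2$, with
effective translations \cite{KNU02}. So the results on output probabilities
below also hold for the probabilistic version of these automata.

\subsection{Definable numbers and functions}

\begin{cor}[collapse of the hierarchy]\label{cor:collapse}
From a scheme of any order, safe or not, one can compute an equivalent safe
scheme of order $2$.
\end{cor}

\begin{proof}
Combine Lemma~\ref{lem:basis} and Theorem~\ref{thm:main}.
\end{proof}

Recall that a real is \emph{left-computably enumerable} (left-c.e.) if it is
the supremum of a computable sequence of rationals.

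\begin{cor}[characterisation of termination probabilities]\label{cor:values}
For $r\in[0,1]$, the following are equivalent:
\begin{enumerate}
\item $r$ is the termination probability of a safe scheme of order $2$;
\item $r$ is the termination probability of a scheme;
\item $r$ is left-c.e.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (1) implies (2). Threads can be enumerated, so (2) implies (3). Suppose
that $r=\sup_nr_n$ for a computable sequence of rationals. Consider the sampler
that draws the binary digits of a uniform real $U\in[0,1]$, and stops as soon
as the digits drawn so far guarantee that $U<r_n$ for one of the $r_n$
enumerated so far. It stops with probability $r$, and Theorem~\ref{thm:main}
gives~(1).
\end{proof}

\begin{exa}
Some safe scheme of order $2$ terminates with probability Chaitin's $\Omega$
\cite{Cha75}. This number is not computable. Thus there is a single regular,
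simply typed term whose Taylor series has no computable rate of convergence.
\end{exa}

A \emph{Bernoulli factory} for $f$ turns a coin of unknown bias $p$ into a coin
of bias $f(p)$ \cite{KO94}. Mossel and Peres \cite{MP05} showed that factories
implemented by finite automata give only rational functions, and that those
implemented by pushdown automata give only algebraic ones. The case $k=1$,
$m=2$ of Theorem~\ref{thm:main} shows that this progression ends at the next
level.

\begin{cor}[Bernoulli factories]
If a function has a Bernoulli factory implemented by a probabilistic Turing
machine, then it has one implemented by a safe scheme of order $2$.\qed
\end{cor}

For instance, some safe scheme of order $2$ outputs $1$ with probability
$\exp(-p)$, and $2$ otherwise. A sampler for this draws $n$ from the Poisson
law of parameter $1$, and outputs $1$ iff $n$ tosses of the input coin all give
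tails.

\subsection{Approximation and almost sure termination}

From now on, $k=0$ and $m=1$. A basis is then a single run, when there is one.

\begin{cor}[no approximation]\label{cor:approx}
Fix $l\geq1$. Given a safe scheme $\Gg$ of order $2$ such that
$\sem\Gg\in\{2^{-l},1\}$, it is undecidable which of the two values is taken.
Hence, for any $\eta<1/2$, no algorithm computes the termination probability of
such schemes within $\eta$.
\end{cor}

\begin{proof}
Given a Turing machine, consider the sampler that tosses $l$ fair coins and
stops if they all give heads. Otherwise it runs the machine, and stops if the
machine halts. It stops with probability $1$ if the machine halts, and $2^{-l}$
if not. The run made of $l$ heads is a basis, so Theorem~\ref{thm:main} is a
reduction from the halting problem. For the second claim, take $l$ such that
$2^{-l}+2\eta<1$.
\end{proof}

The constant answer $1/2$ achieves $\eta=1/2$, so the bound is optimal.

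\begin{cor}[almost sure termination]\label{cor:ast}
For safe schemes of order $2$, as well as for arbitrary schemes, the problems
``$\sem\Gg=1$'' and ``$\sem\Gg=\sem{\Gg'}$'' are $\Pi^0_2$-complete.
\end{cor}

\begin{proof}
We have $\sem\Gg\leq\sem{\Gg'}$ iff for every finite sum $a$ of weights of
threads of $\Gg$ and every $n$, some finite sum for $\Gg'$ exceeds $a-2^{-n}$.
So both problems are in $\Pi^0_2$, the first being a special case of the
second.

For hardness, given a Turing machine, consider the sampler that draws
$n\in\NN$ with probability $2^{-n-1}$. If $n=0$ it stops. Otherwise it runs the
machine on input $n-1$, and stops if the machine halts. It stops almost surely
iff the machine is total, which is a $\Pi^0_2$-complete property \cite{Rog67}.
The run with $n=0$ is a basis, so Theorem~\ref{thm:main} applies effectively.
\end{proof}

\subsection{Expected running time}

Theorem~\ref{thm:main} does not control running times, and numerals can be very
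slow to toss. Still, their cost is bounded in terms of their \emph{height} as
expressions, $\Zero$ and $\One$ having height $0$.

\begin{lem}\label{lem:cost}
A numeral $C$ of height at most $H$ has a value of modulus at most $2^H$, and
the evaluation of $C\,x\,y$ takes at most $2^{2^{H+3}}$ steps in expectation.
\end{lem}

\begin{proof}
By induction on $H$. The bound on the value is clear. The expected costs of
$\Zero$ and $\One$ are $2$ and $16/3$, and $\Neg$ adds one step. For
$\Add\;C\,D$, where $C$ has value $a$, each trial costs one step plus one toss
of $C$ and one of $D$. It is the last trial with probability at least
$\sigma(-|a|)/2\geq2^{-|a|-2}$. By Wald's identity, the expected cost is at
most
\[ \bigl(1+2\cdot2^{2^{H+2}}\bigr)\cdot2^{2^{H-1}+2}\leq2^{2^{H+3}}.\qedhere \]
\end{proof}

\begin{thm}[positive almost sure termination]\label{thm:past}
For safe schemes of order $2$, as well as for arbitrary schemes, deciding
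whether the evaluation takes finitely many steps in expectation is
$\Sigma^0_2$-complete.
\end{thm}

\begin{proof}
The expectation is the sum over $n$ of the probabilities of taking more than
$n$ steps. These are computable rationals, so its finiteness is a $\Sigma^0_2$
property.

For hardness we reduce from the finiteness of a computably enumerable set $W$,
which is $\Sigma^0_2$-complete \cite{Rog67}. Let $\Mm$ be a counter machine
that halts on every input $n$, with verdict $1$ iff a new element enters $W$ at
stage $n$. Let $\Aa$ be the machine of Definition~\ref{def:rounds} with $k=0$
and $s_0=1$, except that step~(4) never exits: it executes a dummy instruction,
called a \emph{tick}, if the verdict is $1$, and then starts the next round.
Round $n$ runs $\Mm$ on input $n$. Claims (1) and (2) of Lemma~\ref{lem:round}
still hold, since their proofs only use $s_0\geq1$. We say that the $t$-th
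instruction executed by $\Aa$ has \emph{date} $t$.

\smallskip
\emph{If $W$ is infinite, the expected number of ticks is infinite.} Indeed,
infinitely many rounds tick with probability at least $1-\eps_n/2\geq1/2$.

\smallskip
\emph{If $W$ is finite, the sum of the dates of all ticks has finite
expectation.} Attempts have bounded expected length, and within a given round
they succeed with probability bounded from below. So the date at which a given
round ends has finite expectation. This takes care of the finitely many rounds
in which $\Mm$ has verdict $1$. Any other tick ends an attempt that contains a
fault. Now $s$ is doubled at bounded intervals, so for some $\gamma>0$ and all
large $t$, a fault occurs at date $t$ with probability at most
$2^{-2^{\gamma t}}$. The rest of the attempt has bounded expected length. Hence
these ticks contribute at most a constant plus
$\sum_tO(t)\,2^{-2^{\gamma t}}<\infty$.

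\smallskip
It remains to make the cost of a tick large, and all other costs negligible. In
the scheme given by Lemma~\ref{lem:affine} for $\Aa$, the numerals used at date
$t$ have height at most $Kt$, for a computable constant $K\geq1$. Put $L=K+4$,
and add the safe rules
\[ \Both\;u\,v\,x\,y=u\,(v\,x\,y)\,y,\qquad
   \Wait\;g\,x=g\,x\,(\Wait\;g\,x). \]
Give the nonterminals $F_q$ one more parameter $g:\kappa$, initially $\Zero$.
Before each instruction, insert $L$ successive \emph{gates}, that is, rules of
the form
\[ F\,\vec u\,g=g\,\bigl(F'\,\vec u\,(\Both\;g\,g)\bigr)\,e_1. \]
Translate a tick by the rule $F\,\vec u\,g=\Wait\;g\,(F'\,\vec u\,g)$.

After $i$ gates, the coin $g$ gives heads with probability $2^{-2^i}$. Its
expected cost $\tau_i$ satisfies $\tau_{i+1}=1+(1+2^{-2^i})\tau_i$, so
$\tau_i=O(i+1)$. The first $i$ gates are all passed with probability
$2^{1-2^i}$, independently of the choices made by $\Aa$. We can now split the
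expected number of steps into three parts.
\begin{itemize}
\item The gates contribute $\sum_i2^{1-2^i}O(i+1)<\infty$.
\item By Lemma~\ref{lem:cost}, the instructions other than ticks contribute at
most $\sum_{t\geq1}2^{1-2^{Lt}}\bigl(1+2^{2^{Kt+3}}\bigr)$. This is finite
because $Lt\geq Kt+4$.
\item A tick at date $t$ is reached through the gates with probability
$2^{1-2^{Lt}}$. It then tosses $g$ an expected $2^{2^{Lt}}$ times, each toss
costing at least one step and $O(t)$ steps in expectation. So ticks contribute
at least twice the expected number of ticks of $\Aa$, and at most a constant
times the expected sum of their dates.
\end{itemize}
By the two claims above, the total is finite iff $W$ is finite.
\end{proof}

\section{Conclusion}

\subsection*{Summary}

The sums of the Taylor expansions of simply typed recursive programs, as
functions of the biases of their input coins, are exactly the output
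probabilities of Turing machines. Safe recursion at order $2$ produces all of
them (Theorem~\ref{thm:main}). The qualitative and quantitative readings of the
Taylor expansion are thus as far apart as they can be. For the same term, one
can decide whether any given monomial occurs, while the sum of the series may
be any left-c.e.\ probability.

This rules out a complete numerical procedure for probabilistic higher-order
model checking, at every order above $1$ (Corollary~\ref{cor:approx}). It also
places the two standard termination problems exactly in the arithmetical
hierarchy (Corollary~\ref{cor:ast} and Theorem~\ref{thm:past}).

\subsection*{Further work}

We have characterised the values of the series on coins that always answer.
Remark~\ref{rem:sharp} shows that the formal series themselves are more
constrained. Describing them would tell which elements of probabilistic
coherence spaces \cite{DE11} are definable without integers at first-order
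types. The corresponding question at higher types is open as well.

Our numerals rely on using a first-order parameter an unbounded number of
times, which affine schemes forbid \cite{LMO22}. It would be useful to know how
much duplication can be allowed before termination probabilities cease to be
computable, for example in terms of the number of such parameters.

\end{document}
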